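# Torsion in the unramified cohomology of universal torsors on rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T^c$ be a smooth compactification of a universal torsor with a rational point over a geometrically rational surface, in characteristic zero. We show that the torsion order of $\mathcal T^c$ has the form $2^a$ or $3\cdot 2^a$. This controls its unramified cohomology, modulo constants, in every degree. In degree 3 we obtain the optimal exponent, which is 6. No exponent works for all degrees and all surfaces: every power of 2 occurs for conic bundles.

## 1. Introduction

All fields have characteristic 0. For a smooth projective geometrically rational $k$-variety $Y$ with a $k$-point, put
$$\bar H^{i,j}(Y):=H^i_{\rm nr}(Y,\mathbb Q/\mathbb Z(j))/H^i(k,\mathbb Q/\mathbb Z(j)).$$
The *torsion order* ${\rm Tor}(Y)$ is the least positive integer that kills $A_0(Y_F)$, the group of zero-cycle classes of degree 0, for every field $F/k$. Equivalently, it is the order in ${\rm CH}_0(Y_{k(Y)})$ of the difference between the generic point and a $k$-point. It is a stable birational invariant, and it kills every $\bar H^{i,j}(Y)$ (see [CL]).

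Let $X$ be a smooth projective geometrically rational $k$-surface, $\mathcal T\to X$ a universal torsor **with a $k$-point**, and $\mathcal T^c$ a smooth compactification. Colliot-Thélène and Sansuc asked whether $\mathcal T$ must be $k$-rational, and showed that ${\rm Br}(\mathcal T^c)={\rm Br}(k)$ [CTS].

Cao proved that $\bar H^{3,2}(\mathcal T^c)$ is finite [Ca2]. In [Ca1] he proved that this group vanishes for generalised Châtelet surfaces. He also proved, without needing a $k$-point, that it is 2-primary for conic bundles and for del Pezzo surfaces of degree $\ge2$. In degree 1 his results allow the primes 2, 3 and 5.

Tschinkel and Zhang have since proved that $\mathcal T$ is rational for quartic del Pezzo surfaces [TZ]. Scavia, Tschinkel and Zhang answered the general question in the negative. They construct conic bundles for which $\bar H^{3,2}(\mathcal T^c)$ has arbitrarily large 2-rank, and a del Pezzo surface of degree 2 for which $A_0(\mathcal T^c)$ has an element of order 2 [STZ, Theorems 1.1 and 1.4].

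Here we determine which torsion can occur, for all surfaces and all cohomological degrees. We prove the following.

- **(a)** ${\rm Tor}(\mathcal T^c)$ has the form $2^a$ or $3\cdot2^a$. It is a power of 2 if $X$ is $k$-birational to a conic bundle or to a del Pezzo surface of degree $\geq2$ (Theorem 4.1).
- **(b)** The group $\bar H^{3,2}(\mathcal T^c)$ is killed by 6 (Theorem 5.1).
- **(c)** For every $m\geq1$ there is a conic bundle for which $\bar H^{2m+2,j}(\mathcal T^c)$ has an element of order $2^m$, for every $j$ (Theorem 6.1).
- **(d)** The factor 3 in (a) and (b) is needed for some del Pezzo surfaces of degree 1 (Proposition 7.1).

Together with [STZ, Theorem 1.1], these give a complete list.

**Corollary.** *Let $q>1$ be a prime power. It is the order of an element of some group $\bar H^{i,j}(\mathcal T^c)$ if and only if $q=3$ or $q$ is a power of 2. It is the order of an element of some group $\bar H^{3,2}(\mathcal T^c)$ if and only if $q=2$ or $q=3$.*

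The main difficulty in (a) is the prime 5 for del Pezzo surfaces of degree 1. Using [CT83], we show that two points of the torsor become $R$-equivalent over a high symmetric power of $X$. We then return to $X$ by correspondences of degree prime to 5. Krashen [Kr] used $R$-equivalence on symmetric powers to study zero-cycles. Lowering the degree of cycles on del Pezzo surfaces goes back to Coray; see [CT20].

### Conventions and notation

We write $\Gamma_k={\rm Gal}(\bar k/k)$ and $\bar V=V_{\bar k}$. The lattice $M={\rm Pic}(\bar X)$ is identified with its dual by the intersection form. The canonical class is $K$, and $T$ is the torus with character lattice $M$. The $n$-th symmetric power of $X$ is $X^{(n)}$. Contracted products of torsors under a torus, and of their points, are written additively.

## 2. Background

### 2.1. Zero-cycles

For a smooth integral variety $V$, put ${\rm Ch}(V)={\rm CH}_0(V^c)$, where $V^c$ is a smooth compactification. This group depends only on $k(V)$. For singular $V$ we use the smooth locus.

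An element of ${\rm Ch}(W_{k(V)})$ defines an *operator* ${\rm Ch}(V_F)\to{\rm Ch}(W_F)$ for every $F/k$. Operators can be composed and have exterior products [KS]. A rational map $f$ of smooth varieties gives an operator $f_*$, with $f_*[v]=[f(v)]$ at each rational point where $f$ is defined. A dominant generically finite map also gives an operator $f^*$. We use two rules.

- **(Z1)** An operator is determined by the image of the generic point.
- **(Z2)** Operators commute with specialisation. Thus the image of $[v]$ can be computed along any arc in $V(F[[\varepsilon]])$ centred at $v\in V(F)$.

### 2.2. Standard reductions

A field is *$p$-special* if all its finite extensions have $p$-power degree. Every field has a $p$-special extension which is a union of extensions of degree prime to $p$. Passing to it preserves the $p$-part of the torsion order, and is injective on the $p$-primary part of $\bar H^{i,j}$. Over a $p$-special field, a smooth connected variety with a rational point has a dense set of rational points [CT00].

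Replacing $X$ by a $k$-birational surface replaces $\mathcal T$ by a stably birational universal torsor [CTS, Prop. 2.9.2]. In particular, ${\rm Tor}(\mathcal T^c)=1$ if $X$ is $k$-rational.

We also use the following fact [CTS, §2.0]. If $\bar k[V]^\times=\bar k^\times$, then a torsor on $V$ under a torus $S$ comes from $k$ as soon as its type $S^*\to{\rm Pic}(\bar V)$ is zero.

### 2.3. Principal divisors

Let $\mathcal E\to X$ be a torsor under a torus $S$, and let $L_\chi$ be the line bundle attached to $\chi\in S^*$. A zero-cycle $z$ determines an $S$-torsor $\mathcal E(z)$ over $k$, additively in $z$.

Let $D$ be a smooth projective curve mapping to $X$, and let $f\in k(D)^\times$. There is a canonical point $\tau(f)\in\mathcal E({\rm div}f)(k)$, whose $\chi$-component is
$$s({\rm div}f)/f({\rm div}\,s).$$
Here $s$ is a rational section of $L_\chi|_D$ with divisor disjoint from ${\rm div}f$. By Weil reciprocity, the choice of $s$ does not matter.

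We have $\tau(ff')=\tau(f)+\tau(f')$. The construction commutes with norms for finite maps of curves, and is regular in smooth families. For a constant $\lambda$, the $\chi$-component of $\tau(\lambda)$ is $\lambda^{-\deg L_\chi|_D}$. Hence, if all these degrees vanish, $\tau(f)$ depends only on ${\rm div}f$.

## 3. Torsors on symmetric powers

Fix $o\in X(k)$ and a quotient $S$ of $T$ by a split subtorus. Let $\mathcal E$ be the $S$-torsor induced by the universal torsor trivial at $o$. Fix a $k$-point of $\mathcal E$ above $o$, also written $o$. The aim of this section is Proposition 3.2.

For an $S$-torsor $\theta$ over $k$, let $\mathcal E_n(\theta)\to X^{(n)}$ be the torsor whose fibre at $z$ is $\mathcal E(z)-\theta$. Let $\mathcal E^n(\theta)$ be its pull-back to $X^n$, and put ${\rm Ch}_n(\theta)={\rm Ch}(\mathcal E_n(\theta))$. Addition of cycles gives dominant maps
$$\mathcal E_m(\theta)\times\mathcal E_n(\theta')\to\mathcal E_{m+n}(\theta+\theta'),$$
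and hence a product on these groups. Define
$$\sigma_n:{\rm Ch}_1(\theta)\to{\rm Ch}_n(\theta),\qquad a\mapsto a\cdot[o]^{n-1}.$$

**Lemma 3.1.** *Every $u\in\mathcal E_n(\theta)(k)$ has a class $[u]\in{\rm Ch}_n(\theta)$, which is the usual one if $u$ lies over a reduced cycle. It depends only on the $R$-equivalence class of $u$, and $[u+u']=[u]\cdot[u']$.*

*Proof.* Let $\mathcal H$ be the pull-back of $\mathcal E_n(\theta)$ to the Hilbert scheme $X^{[n]}$. It is smooth, and proper and birational over $\mathcal E_n(\theta)$. Its reduced fibres over field-valued points are products of Weil restrictions of punctual Hilbert schemes.

A punctual Hilbert scheme is projective and is paved by affine spaces, exactly one of which is a point [ES]. Following lines in the cells to their limits shows that it has exactly one $R$-equivalence class over any field. The same therefore holds for the fibres of $\mathcal H$.

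Let $[u]$ be the class of any $k$-point of $\mathcal H$ above $u$. Rational curves lift to $\mathcal H$, because $k(t)$-points do. This gives invariance under $R$-equivalence. The product formula follows from (Z2) and properness, using an arc whose generic point lies over a pair of disjoint reduced cycles. ∎

**Proposition 3.2.** *For $y,y'\in\mathcal E_1(\theta)(k)$, we have $\sigma_n([y]-[y'])=0$ for all large $n$.*

*Proof.* Let $x,x'\in X(k)$ be the images of $y,y'$. We first find an element $\Xi=(f_i)$ of $\bigoplus_{C\subset X}k(C)^\times$ such that
$${\rm div}\,\Xi=x-x',\qquad \tau(\Xi):=\sum\tau(f_i)=y-y'.\tag{3.1}$$
By Hilbert's Theorem 90, we may lift $y-y'$ and assume $S=T$ for this purpose.

Since $\bar X$ is rational, $H^0(\bar X,\mathcal K_2)=K_2\bar k$ and $H^1(\bar X,\mathcal K_2)=M\otimes\bar k^\times$ (see [Ca1, §2.3]). On elements with zero divisor, $-\tau$ is the map induced by the pairing $H^1(\bar X,\mathcal K_2)\times M\to\bar k^\times$. By unimodularity, it identifies $H^1(\bar X,\mathcal K_2)$ with $T(\bar k)$. As $A_0(\bar X)=0$, the solutions of (3.1) over $\bar k$ form a Galois-stable torsor under $K_2\bar k(X)/K_2\bar k$. Because $X(k)\ne\emptyset$, we have
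$$H^1(k,K_2\bar k(X)/K_2\bar k)=0$$
by [CT83, Theorem 1]. So (3.1) has a solution over $k$.

For any $\Xi=(f_i)$ and $t\in\mathbb P^1$, let $z_t$ be the sum of the cycles $f_i^{-1}(t)$, over the nonconstant $f_i$. Suppose that $u\in\mathcal E_n(\theta)(k)$ lies over a cycle $z\geq z_0$. The path
$$t\longmapsto u+\sum_i\tau\Big(\frac{f_i-t}{(1-t)f_i}\Big)$$
lies over the effective cycles $z-z_0+z_t$. It is regular at $0$ and $\infty$, and shows that
$$u\sim_R u-\tau(\Xi).\tag{3.2}$$

Now take $\Xi$ as in (3.1). Choose a smooth geometrically connected curve through $o$ and the support of $z_\infty$. For large $m$, Riemann–Roch gives a function $f$ on it with ${\rm div}f=mo-z_\infty-w$, where $w\geq0$. By (3.2), $v:=mo-\tau(f)$ is $R$-equivalent to $mo$ in $\mathcal E_m(0)$.

The point $y+v$ lies over $x+z_\infty+w=x'+z_0+w$. So (3.2) gives $y+v\sim_Ry'+v$. Hence $y+mo\sim_Ry'+mo$, and Lemma 3.1 applies. ∎

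## 4. The odd part of the torsion order

This section proves statement (a).

**Theorem 4.1.** *Let $\mathcal T$ be a universal torsor with a $k$-point over a smooth projective geometrically rational surface $X$. The odd part of ${\rm Tor}(\mathcal T^c)$ divides 3. It equals 1 if $X$ is $k$-birational to a conic bundle or to a del Pezzo surface of degree $\geq2$.*

Until the proof of the theorem, $X$ is a del Pezzo surface of degree 1, and $S$ is the torus with character lattice $\Lambda=K^\perp$. Every universal torsor is then a $\mathbb G_m$-torsor over some $\mathcal E_1(\theta)$. The line bundles $L_\chi$ have degree 0 on the members of $|-nK|$.

The system $|-2K|$ makes $X$ a double cover of a quadric cone $Q$, branched at the vertex and along a smooth sextic $\Delta$ of genus 4. The covering involution $\iota$ acts on $\Lambda$ by $-1$. We consider two cases.

- **Case I:** $p=5$, and $o$ is the base point of $|-K|$.
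- **Case II:** $p=3$, the surface $X$ is the blow-up of a smooth cubic surface $X_0$ at two $k$-points, and $o$ lies on one of the two exceptional curves, denoted $E$.

In Case I, the torsor $\mathcal E+\iota^*\mathcal E$ has type zero. It therefore has a unique section $e(x)\in\mathcal E(x+\iota x)$ with $e(o)=2o$. By uniqueness this section is $\iota$-invariant, so it defines a morphism $e:Q\to\mathcal E_2(0)$. The rulings of $Q$ show that $[e(a)]=[o]^2$ for all $a\in Q(k)$.

### 4.1. Lowering the degree

**Lemma 4.2.** *In both cases there are a smooth variety $I$, dominant maps $f:I\to X^{(p)}$ and $g:I\to X^{(p-1)}$, and an isomorphism $f^*\mathcal E_p(0)\cong g^*\mathcal E_{p-1}(0)$ with the following properties. The map $f$ has finite degree $d$ prime to $p$. For every $\theta$, the induced operator $c=g_*f^*:{\rm Ch}_p(\theta)\to{\rm Ch}_{p-1}(\theta)$ satisfies $c\,\sigma_p=d\,\sigma_{p-1}$.*

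*Proof.* By (Z1), it suffices to check the last identity at the generic point $y$ of $\mathcal E_1(\theta)$. Let $x$ be its image in $X$.

*Case I.* The system $|-3K|$ embeds $X$ in $\mathbb P^6$ with degree 9. Let $U\subset{\rm Gr}(2,7)$ be the set of pencils with finite base locus. Let $U^+\subset{\rm Gr}(2,6)$ consist of those inside the 6-dimensional eigenspace of $\iota$. The complements of $U$ and $U^+$ in these Grassmannians have codimension $\geq2$, because a pencil with a fixed component is a line contained in the proper closed set of non-integral curves.

The 6-dimensional eigenspace maps $Q$ birationally onto a quartic scroll in $\mathbb P^5$. The base cycle of a pencil in $U^+$ is $o+\sum_{i=1}^4(a_i+\iota a_i)$. For a general pencil this cycle is reduced, and the $a_i$ give four general points of $Q$.

Evaluating $\mathcal E$ on base cycles gives a torsor on $U$. Its type is zero: on a general line of the Grassmannian, its $\chi$-component has degree $-3K\cdot\chi=0$. So it is constant. It is trivial, as the point $o+\sum e(a_i)$ over a general $k$-point of $U^+$ shows. Let $\beta$ be a section.

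The difference $\beta-o-\sum e(a_i)$ is a rational map from $U^+$ to $S$. It is regular on a finite cover where the $a_i$ are defined. Hence it is regular on $U^+$, and so constant. We normalise $\beta$ so that this constant is 0.

Let $I$ parametrise pencils with reduced base locus, together with a splitting $z+z'$ of that locus into cycles of degrees 5 and 4. It is étale over $U$, and irreducible by the uniform position theorem. Put $f=z$ and $g=\iota z'$. Five points of a general linear section determine the pencil, so $f$ is birational and $g$ is dominant. Define the isomorphism of torsors by
$$u\longmapsto u-\beta+\sum_{a\in z'}e(a).$$

Choose general $a_1,a_2,a_3\in Q(k)$, and take the pencil in $U^+$ through $x,a_1,a_2,a_3$. It gives a point of $I$ at which the isomorphism sends
$$y+e(a_1)+e(a_2)\longmapsto y+e(a_3)+o.$$
Since $f^*=f_*^{-1}$, this proves $c\sigma_5[y]=\sigma_4[y]$.

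*Case II.* A general $z\in X^{(3)}$ lies on a unique $C\in|-2K|$. This curve is smooth of genus 2 and meets $E$ in two points. For each such point $b$, the system $|z-b|$ on $C$ is a single reduced divisor $g(z,b)$. The pairs $(z,b)$ form an étale double cover $I$ of the open set where these conditions hold, and $g$ is dominant.

Choose a section $s$ of $\mathcal E$ over an affine line in $E$ containing $o$, with $s(o)=o$. Shrink $I$ so that $C\cap E$ lies in this line. Then $\tau$ and $s(b)$ give
$$\mathcal E(z)\cong\mathcal E(g(z,b)+b)\cong\mathcal E(g(z,b)).$$
For general $b,b'\in E(k)$, the cycle $x+b+b'$ lies in our open set, with $C\cap E=b+b'$. Thus
$$c[y+s(b)+s(b')]=[y+s(b')]+[y+s(b)].$$
As $[s(b)]=[s(b')]=[o]$, this says $c\sigma_3[y]=2\sigma_2[y]$. ∎

For $a\in{\rm Ch}_1(\theta)$, let $a_{(i)}\in{\rm Ch}(\mathcal E^n(\theta))$ be its image under $y\mapsto(o,\dots,y,\dots,o)$, with $y$ in position $i$.

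**Lemma 4.3.** *In both cases, for $y,y'\in\mathcal E_1(\theta)(k)$, the class $\sigma_{p-1}([y]-[y'])$ is killed by an integer prime to $p$.*

*Proof.* Let $n=pm+r$ with $m\geq1$ and $0\le r<p$. The subgroup $H=(\mathfrak S_p\wr\mathfrak S_m)\times\mathfrak S_r$ has index $N$ prime to $p$ in $\mathfrak S_n$. Consider
$$\mathcal E^n(\theta)\xrightarrow{\ \pi\ }\mathcal E^n(\theta)/H\xrightarrow{\ \rho\ }\mathcal E_n(\theta).$$
By (Z1), $\rho^*\rho_*\pi_*=\sum_{\gamma\in H\backslash\mathfrak S_n}\pi_*\gamma_*$. So $\rho^*\sigma_na$ is a sum of $N$ terms of the form $\pi_*a_{(i)}$.

The middle variety lies over $(X^{(p)})^{(m)}\times X^{(r)}$. The correspondence $I^{(m)}\times X^{(r)}$, followed by addition, gives an operator $c'$ from its Chow group to ${\rm Ch}_{n-m}(\theta)$. After the $m$ blocks are ordered, this correspondence becomes $I^m\times X^{(r)}$ generically. Applying Lemma 4.2 to each block gives $c'\pi_*a_{(i)}=d^m\sigma_{n-m}a$. Therefore
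$$c'\rho^*\sigma_n=Nd^m\sigma_{n-m}.$$
Since $p-1\le n-m<n$, the lemma follows from Proposition 3.2 by descending induction. ∎

### 4.2. Returning to the surface

**Lemma 4.4.** *In Case II, $\sigma_2$ is injective.*

*Proof.* Let $\mathcal F\to X_0$ be the torsor attached to $K_{X_0}^\perp\subset\Lambda$, and let $\theta_0$ be the image of $\theta$. Birationally, $\mathcal E_1(\theta)$ is a $\mathbb G_m^2$-torsor over $\mathcal F_1(\theta_0)$.

As $\ell$ varies among the lines not contained in $X_0$, the torsor $\mathcal F(\ell\cap X_0)$ has type zero. It is therefore a constant torsor $\kappa$. Taking the third point of intersection gives a rational map $\mathcal E_2(\theta)\dashrightarrow\mathcal F_1(\kappa-\theta_0)$. Its composite with $y\mapsto y+o$ is the projection to $\mathcal F_1(\theta_0)$ followed by a birational map. This composite induces an isomorphism on ${\rm Ch}$. ∎

We turn to Case I. Let $D\to X$ be a smooth curve of genus 1 on which the $L_\chi$ have degree 0, with an involution lifting $\iota$. Let $y_1,y_2$ be points of $\mathcal E_1(\theta_1),\mathcal E_1(\theta_2)$ over points $x_1,x_2\in D$. There is a unique $x_3\in D$ such that $x_3-x_1-x_2+\iota x_2$ is the divisor of a function $f$. Put
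$$y_1\star_Dy_2=y_1+2y_2-e(x_2)+\tau(f)\ \in\ \mathcal E_1(\theta_1+2\theta_2).$$
This point lies over $x_3$.

On a smooth anticanonical curve $C$ we have $y\star_Co=y$. The formula $[2]y:=o\star_Cy$ defines a dominant rational map $\mathcal E_1(\theta)\dashrightarrow\mathcal E_1(2\theta)$. It lifts duplication on the anticanonical curves and has degree $4\cdot2^8$. By (Z2), applied inside one such curve, $[2]_*[o]=[o]$.

Now let $x_1,x_2\in X$ be general. The members of $|-2K|$ through them correspond to a general pencil of planes in $\mathbb P^3$. By Riemann–Hurwitz, exactly 18 of these planes are tangent to $\Delta$. Each gives a curve with one node, whose normalisation $D$ has genus 1. The 18 points $y_1\star_Dy_2$ define an operator
$$\mu_0:{\rm Ch}(\mathcal E_1(\theta_1)\times\mathcal E_1(\theta_2))\to{\rm Ch}_1(\theta_1+2\theta_2).$$

**Lemma 4.5.** *For $a\in{\rm Ch}_1(\theta)$, we have $\mu_0(a\times[o])=18a$ and $\mu_0([o]\times a)=18[2]_*a$.*

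*Proof.* Let $y$ be the generic point of $\mathcal E_1(\theta)$. It lies over a point $x$ of a smooth anticanonical curve $C$. We let the other argument tend to $o$ along an arc. By (Z1) and (Z2), it suffices to show that each of the 18 values of $\star_D$ tends to the corresponding value of $\star_C$.

Adjoining a variable does not change ${\rm Ch}$, so we may take the arc over a second, generic, anticanonical curve. Choose a Weierstrass equation
$$w^2=z^3+A(t)z+B(t)$$
such that $C$ is $t=0$ and the second curve is $t=\infty$. Put $z_1=z(x)$, and let the moving point have $z/t^2=\varepsilon^{-2}$. The pencil through the two points is
$$\varepsilon^2(z-z_1)=t^2+\lambda t.$$
Fix one of the 18 values of $\lambda$. We work over a large enough discrete valuation ring $R$ with algebraically closed residue field. The limit curve is $C+C'$, where $C'$ is $t=-\bar\lambda$. The limit plane is tangent to $\Delta$, so either $C'$ is singular or $C'=C$.

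*Suppose $C'$ is singular.* Then $\lambda$ is a unit. Put $t=\varepsilon^2u$, so that $z=z_1+\lambda u+\varepsilon^2u^2$. The binary sextic $h(u)=z^3+Az+B$ reduces to one with three simple finite roots and a triple root at infinity. Removing the square factor that comes from the node leaves a binary quartic $h_4$ with separable reduction.

*Suppose $C'=C$.* Near the limit of the point of tangency, write $\Delta$ as $z=\zeta(t)$. The tangency equations give
$$t^2=\varepsilon^2(z_1-\zeta+t\zeta'),\qquad\lambda=\varepsilon^2\zeta'-2t.$$
Since $z_1\neq\zeta(0)$, the element $\lambda/\varepsilon$ is a unit. Put $t=\varepsilon u$, so that $z=z_1+(\lambda/\varepsilon)u+u^2$. The reduction of $z-\zeta(0)$ is a square. Again $h$ is a square times a quartic $h_4$ with separable reduction.

In both cases $v^2=h_4(u)$ is a smooth proper model $\mathcal D$ of $D$ over $R$. Its special fibre $\bar D$ maps to $C$, compatibly with $\iota$, with degree 1 in the first case and degree 2 in the second. The map $\mathcal D\dashrightarrow X$ is regular except possibly at the points of $\bar D$ with $u=\infty$. Resolve it by blow-ups, obtaining $\phi:\mathcal D'\to X$.

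The special fibre of $\mathcal D'$ pushes forward to $C+C'$. In the second case, all exceptional curves are therefore contracted by $\phi$. In the first case, exactly one is not contracted, and it maps birationally onto $C'$. This has two consequences.

1. Each $L_\chi$ has degree 0 on every exceptional curve. So $\phi^*\mathcal E$ descends to a torsor $\mathcal G$ on $\mathcal D$.
2. The preimage of $o$ in each exceptional tree is connected, because $o$ is a smooth point of $C'$. So all points of this proper set give the same identification of the corresponding fibre of $\mathcal G$ with $\mathcal E(o)$.

Now apply the specialisation of $\tau$ to $\mathcal G$ on the smooth curve $\mathcal D/R$. By (2), the identification obtained along a section tending to $o$ agrees with the one obtained along $\bar D$. Hence $\star_D$ tends to $\star_{\bar D}$. Finally $\star_{\bar D}$ maps to $\star_C$, because $\tau$ commutes with norms. ∎

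**Proposition 4.6.** *In both cases, ${\rm Tor}(\mathcal T^c)$ is prime to $p$.*

*Proof.* Case II follows from Lemmas 4.3 and 4.4, applied over all extensions of $k$.

In Case I, the points $[2]y_1\star_Dy_2$ depend only on the image of $(y_1,y_2)$ in $\mathcal E^2(\theta)$, where $\theta=\theta_1+\theta_2$. They define an operator $\mu:{\rm Ch}(\mathcal E^2(\theta))\to{\rm Ch}_1(2\theta)$. By Lemma 4.5, $\mu(a_{(i)})=18[2]_*a$ for $i=1,2$. Hence
$$\nu=\mu\circ(\mu\times\mu):{\rm Ch}(\mathcal E^4(\theta))\to{\rm Ch}_1(4\theta)$$
sends each $a_{(i)}$ to $18^3[4]_*a$, where $[4]=[2]\circ[2]$. For $\pi:\mathcal E^4(\theta)\to\mathcal E_4(\theta)$ we get
$$\nu\,\pi^*\sigma_4=24\cdot18^3\,[4]_*.$$
By Lemma 4.3, $[4]_*([y]-[y'])$ is killed by an integer prime to 5. This holds over every field and for every $\theta$.

Let $F$ be a 5-special extension, as in §2.2, of the function field of $\mathcal E_1(\theta)\times\mathcal E_1(\theta)$. The group $H^1(F,S)$ is 5-primary, so $\theta_F\cong4\theta'$ for some $\theta'$. The two generic points $\eta_1,\eta_2$ lift to $F$-points of $\mathcal E_1(\theta')$, because the fibres of $[4]$ over them have degree $2^{20}$. Thus $[\eta_1]-[\eta_2]$ is killed by an integer prime to 5. By transfer this already holds over the function field. It remains to specialise $\eta_2$ to a $k$-point. ∎

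*Proof of Theorem 4.1.* Let $p$ be an odd prime. We may assume that $k$ is $p$-special.

Then $k$ has no quadratic extension, so a relatively minimal conic bundle has no singular fibre. Having a $k$-point, it is rational. A del Pezzo surface of degree $\geq5$ with a $k$-point is also rational.

By the classification of minimal surfaces, it remains to treat del Pezzo surfaces of Picard rank 1 and degree $d\le4$. If we started with a del Pezzo surface of degree $\geq2$, then $d\geq2$. A $p$-group acts without invariants on the lattice $K^\perp$ of rank $9-d$, so $p-1$ divides $9-d$. Since $7\nmid|W(E_6)|$, the possibilities are
$$(d,p)=(3,3),\quad(1,5),\quad(1,3).$$

In the first, blow up two general $k$-points and apply Case II of Proposition 4.6. The second is Case I. In the third, $9\nmid240$, so one of the 240 exceptional curves is defined over an extension of degree at most 3. Over that extension $X$ is birational to a del Pezzo surface of degree 2, so the torsion order is prime to 3. By transfer, the 3-part of ${\rm Tor}(\mathcal T^c)$ divides 3. ∎

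## 5. The third unramified cohomology group

This section proves statement (b).

**Theorem 5.1.** *Under the hypotheses of Theorem 4.1, $\bar H^{3,2}(\mathcal T^c)$ is killed by 6.*

### 5.1. Cycles of codimension 2

Let $T^c$ be a smooth projective toric compactification of $T$, and let $\pi:Y=\mathcal T\times^TT^c\to X$. The lattice $P={\rm Pic}(\bar Y)$ has the boundary divisors as a permutation basis, and $\pi^*$ embeds $M$ in $P$. Put
$$\mathcal C={\rm CH}^2(\bar Y)^{\Gamma_k}/{\rm Im}\,{\rm CH}^2(Y).$$

We use the following results of [Ca2, §2, in particular Théorème 2.5]. For a smooth projective geometrically cellular variety $Z$ there is a functorial map
$$\delta:{\rm CH}^2(\bar Z)^{\Gamma_k}\to H^2(k,{\rm Pic}(\bar Z)\otimes\bar k^\times)$$
which vanishes on ${\rm CH}^2(Z)$. For invariant divisor classes $h,h'$, with obstructions $\partial h,\partial h'\in{\rm Br}(k)$, it satisfies $\delta(hh')=h\otimes\partial h'+h'\otimes\partial h$. For our $Y$ there is an exact sequence
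$$0\to\bar H^{3,2}(Y)\to\ker(\delta|_{\mathcal C})\to H^4(k,\mathbb Q/\mathbb Z(2)).\tag{5.1}$$

Let $P_2$ be the quotient of ${\rm Sym}^2P$ by the products of disjoint boundary divisors. It is a permutation module, and its invariant elements are represented by cycles over $k$. The Stanley–Reisner presentation of ${\rm CH}^*(\bar Y)$ [SU] gives an exact sequence
$$0\to{\rm Sym}^2M\to P_2\to{\rm CH}^2(\bar Y)/\mathbb Z\pi^*[{\rm pt}]\to0.$$
Since $X(k)\neq\emptyset$ and $H^1(k,\mathbb Z)=H^1(k,P_2)=0$, we obtain a surjection
$$\Phi:H^1(k,{\rm Sym}^2M)\to\mathcal C.$$

An element of the source is represented by some $q\in{\rm Sym}^2M_{\mathbb Q}$ which is invariant modulo ${\rm Sym}^2M$. In other words, it is represented by an invariant quadratic form $M\to\mathbb Q/\mathbb Z$. It is zero exactly when this form is the reduction of an invariant rational form. If $b\in(P_2\otimes\mathbb Q)^{\Gamma_k}$ and $b-q\in P_2$, then $\Phi(q)$ is the class of $b-q$.

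Let $m\in M_{\mathbb Q}$ be invariant modulo $M$. As $H^1(k,P)=0$, there is $L\in P$ such that $h=L+m$ is invariant.

**Lemma 5.2.** *Let $V\in K_0(\bar X)$ have rank $r$ and first Chern class $D$, with $D-rm$ invariant. Then $c_2(\pi^*V\otimes L)$ is invariant and corresponds to the form*
$$q=(r-1)Dm-\tbinom r2m^2.$$
*If $r\neq0$ and $m=D/r$, this form is $\frac{r-1}{2r}D^2$.*

*Proof.* Modulo $\pi^*[{\rm pt}]$, the Chern class is
$$(r-1)DL+\tbinom r2L^2=(r-1)(D-rm)h+\tbinom r2h^2-q.\qquad∎$$

### 5.2. Conic bundles

**Proposition 5.3.** *Suppose that $X\to\mathbb P^1$ is a relatively minimal conic bundle, and that $\mathcal T$ has a $k$-point above a smooth fibre $F$. Then $2\mathcal C=0$.*

*Proof.* Let $q:M\to\mathbb Q/\mathbb Z$ be an invariant quadratic form, with polar form $b_q$. After subtracting a rational multiple of $(K\cdot x)^2$, we have $q(F)=0$.

The components $E_i$ and $F-E_i$ of a singular fibre are conjugate. So $q(E_i)=q(F-E_i)$, which gives $b_q(F,E_i)=0$. Thus $b_q(F,-)$ vanishes on $F^\perp=\langle F,E_i\rangle$. After subtracting a rational multiple of $(K\cdot x)(F\cdot x)$, the form $q$ factors through $M/\mathbb ZF$.

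The lattice $F^\perp/\mathbb ZF$ has a basis permuted up to sign. So does its lattice of quadratic forms, whose $H^1$ is therefore killed by 2. After subtracting an invariant rational form from $2q$, we may thus assume that $2q$ vanishes on $F^\perp$. Then $2q=Fm$ for a unique, hence invariant, element $m\in M\otimes\mathbb Q/\mathbb Z$.

Lift $m$ to $M_{\mathbb Q}$ and choose $L$ as above. The conjugates of $L$ differ from $L$ by elements of $F^\perp$. So $L|_{\pi^{-1}F}$ has invariant class. It descends to $k$, because $\pi^{-1}F$ has a $k$-point. Lemma 5.2 with $V=\mathcal O_F$ now gives $\Phi(Fm)=0$. ∎

### 5.3. Del Pezzo surfaces of degree 1

Here $M=\mathbb ZK\oplus\Lambda$. We write $(x,y)=-x\cdot y$ on $\Lambda\cong E_8$. We have $T=\mathbb G_m\times S$, and we choose $T^c=\mathbb P^1\times S^c$. The coefficient of a suitable boundary divisor gives an equivariant map $\lambda:P\to\mathbb Z$ with $\lambda(K)=1$ and $\lambda(\Lambda)=0$.

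The bundles in the next lemma are those of Atiyah [At], constructed in a family as in [FMW].

**Lemma 5.4.** *Let $r\geq2$, and let $v\in\Lambda$ be invariant modulo $r\Lambda$. Put $j=(v,v)/2+\binom r2$. There is a vector bundle $W$ of rank $r$ on $\bar Y$, with a descent datum up to scalars of class $\beta\in{\rm Br}(k)$, such that:*

1. *the index of $\beta$ divides $r$;*
2. *$c_2(W)=\Phi\big(\frac{r-1}{2r}(v-jK)^2\big)$ in $\mathcal C$, and $\lambda(c_1W)\equiv-j\pmod r$;*
3. *$\delta(c_2W)=\pm(r-1)\,c_1(W)\otimes\beta$.*

*Proof.* Blow up the base point of $|-K|$, with exceptional curve $e_0$. This gives an elliptic fibration $\rho:X'\to\mathbb P^1$ with integral fibres, of class $F$. Over $\bar k$, let $V_1$ be the line bundle of class $e_0+v+\frac{(v,v)}2F$. It has degree 1 on the fibres and Euler characteristic 1, so $\rho_*V_1=\mathcal O$.

Suppose $V_i$ has been constructed, with $\rho_*V_i=\mathcal O(i-1)$ and $R^1\rho_*V_i=0$. Relative duality gives $R^1\rho_*V_i^\vee=\mathcal O(-i)$. Hence there is an extension
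$$0\to\rho^*\mathcal O(i)\to V_{i+1}\to V_i\to0$$
which is nonsplit on every fibre. It satisfies $\rho_*V_{i+1}=\mathcal O(i)$ and $R^1\rho_*V_{i+1}=0$.

Each $V_i$ is stable on each fibre. Indeed, a subsheaf of smaller rank and positive degree would contain the unique section, and would give such a subsheaf of $V_{i-1}$.

For $\gamma\in\Gamma_k$, the bundles $\gamma V_r$ and $V_r\otimes\mathcal O((\gamma v-v)/r)$ have the same determinant. By [At], they are isomorphic on the generic fibre. A nonzero map between stable bundles of the same slope is an isomorphism, so they differ by a line bundle from $\mathbb P^1$. That line bundle is trivial, by comparison of determinants.

Choose $L$ for $m=(v-jK)/r$. The bundle $V_r\otimes L$ on $\overline{Y\times_XX'}$ is then simple and isomorphic to all its conjugates. It thus has a descent datum up to scalars.

Extend $V_r|_{\bar X'\setminus e_0}$ to a vector bundle $V$ on $\bar X$. We have $c_1(V)=v-jK$. Put $W=\pi^*V\otimes L$. The descent datum extends to $W$ across codimension 2. Restricting it to a $k$-point of $Y$ gives (1), and Lemma 5.2 gives (2).

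For (3), take a Severi–Brauer variety $Z$ such that $W\boxtimes\mathcal O(1)$ descends to $Y\times Z$. The hyperplane class $\zeta$ has $\partial\zeta=\pm\beta$, and $\delta$ kills
$$c_2(W)+(r-1)c_1(W)\zeta+\tbinom r2\zeta^2.$$
Project this relation onto the summand $P$ of ${\rm Pic}(\bar Y\times\bar Z)=P\oplus\mathbb Z\zeta$. ∎

**Lemma 5.5.** *The group $\Phi(H^1(k,{\rm Sym}^2\Lambda))$ is killed by 6.*

*Proof.* The Weyl group of $E_8$ has only one invariant of degree 4, up to scalars. Evaluating at a root gives $\sum_{\pm\alpha}(\alpha,x)^4=18(x,x)^2$, where the sum is over the 120 pairs of roots. By polarisation, every $q\in{\rm Sym}^2\Lambda_{\mathbb Q}$ satisfies
$$\sum_{\pm\alpha}q(\alpha)\,\alpha^2=12q+(\text{an invariant rational form}).$$

Suppose $q$ is invariant modulo ${\rm Sym}^2\Lambda$. Write $q(\alpha)=\varphi_\alpha+n_\alpha$, where $n_\alpha\in\mathbb Z$ and $\varphi$ is constant on Galois orbits. Modulo integral forms and invariant rational forms, we get
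$$6q\equiv\tfrac12\sum n_\alpha\alpha^2\equiv\tfrac12v^2,\qquad\text{where }v=\sum n_\alpha\alpha.$$
The form $v^2/2$ is $x\mapsto(v,x)/2$ modulo $\mathbb Z$. So $v$ is invariant modulo $2\Lambda$.

Apply Lemma 5.4 with $r=2$. By (1), $W\oplus W$ descends to $k$. As $c_1(W)^2$ is zero in $\mathcal C$, we obtain $0=2c_2(W)=\Phi(v^2/2)$. ∎

**Proposition 5.6.** *The 2-primary part of $\ker(\delta|_{\mathcal C})$ is killed by 2.*

*Proof.* Localise all groups at 2. The identity $\sum_\alpha(\alpha,x)\alpha=60x$, summed over all 240 roots, factors multiplication by 60 through a permutation module. So $H^1(k,\Lambda)$ is killed by 4.

An element of $\mathcal C$ can therefore be written $\xi=\Phi(q+Kv/4)$, with $q\in H^1(k,{\rm Sym}^2\Lambda)$ and $v$ invariant modulo $4\Lambda$. By Lemma 5.5, $2\xi=\Phi(Kv/2)$. The form $v^2/8$ is invariant modulo integral forms, so the same lemma gives $\Phi(v^2/4)=0$.

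Choose $r\in\{2,4\}$ such that $j=(v,v)/2+\binom r2$ is odd. Let $W$ and $\beta$ be given by Lemma 5.4. Then
$$\tfrac r2\,c_2(W)=\Phi\big(\tfrac{r-1}4(v-jK)^2\big)=\Phi(Kv/2)=2\xi.$$
Suppose $\delta\xi=0$. Applying $\lambda$ to Lemma 5.4(3) gives $\frac r2\beta=0$, because $(r-1)\lambda(c_1W)$ is odd. Hence $\bigwedge^{r/2}W$ descends to $k$. Its second Chern class is $\frac r2c_2(W)$ plus a multiple of $c_1(W)^2$. So $2\xi=0$. ∎

*Proof of Theorem 5.1.* By Theorem 4.1, the odd part is killed by 3. For the 2-primary part we may assume that $k$ is 2-special, so that $\mathcal T(k)$ is dense. A minimal model of $X$ is a conic bundle or a del Pezzo surface. In the second case, blow up general $k$-points to reach degree 1. Now apply (5.1) with Proposition 5.3 or Proposition 5.6. ∎

## 6. Conic bundles with classes of large order

This section proves statement (c). The classes are symbols whose residues vanish on the torsor, in the manner of [CTO] and [STZ, §2].

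**Theorem 6.1.** *Let $m\geq1$ and $k=\mathbb C(a_0,\dots,a_m,c_1,\dots,c_m,s)$. There is a conic bundle over $\mathbb P^1_k$, with a universal torsor $\mathcal T$ having a $k$-point, such that $\bar H^{2m+2,j}(\mathcal T^c)$ contains an element of order $2^m$ for every $j$.*

*Proof.* Since $\mathbb C\subset k$, the twist $j$ plays no role. Put
$$\Sigma_0=\{1,s^2\},\qquad\Sigma_i=\{\pm c_i^2,\pm s^2c_i^2\}\quad(1\le i\le m).$$
All these elements are squares in $k$. Let $\Pi(t)=\prod(t-e)$, where $e$ runs over the union of the $\Sigma_i$. Choose $B\in k[x]$ with $B(\sqrt e)=a_i$ and $B(-\sqrt e)=1$ for $e\in\Sigma_i$. Define $A\in k[t]$ by $A(x^2)=B(x)B(-x)$.

Let $X\to\mathbb P^1$ be a relatively minimal conic bundle with generic Brauer class $(A,\Pi)$. The polynomial $\Pi$ is a square in the completions at $0$ and $\infty$, so the fibres there are smooth and split. The fibre at $e\in\Sigma_i$ is singular, with components defined over $k(\sqrt{a_i})$.

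Any other singular fibre lies over a root $b=\beta^2$ of $A$ of odd multiplicity. Then $B$ has different multiplicities at $\beta$ and $-\beta$, so $\beta\in k(b)$. Thus $b$ is a square in $k(b)$ for *every* point $b$ with singular fibre.

Let $L_b/k(b)$ be the quadratic extension splitting that fibre. Let $\mathcal T$ be the universal torsor trivial at a $k$-point above $\infty$. By [CTS, §2.6], in the form stated in [STZ, Lemma 2.1], $\mathcal T$ is birational to $W\times\mathbb A^2$, where $W$ is the smooth variety
$$N_{L_b/k(b)}(Z_b)=u-bv\neq0\quad\text{for all }b,$$
and $t=u/v$. It has two $k$-points:
$$w_\infty:\ (u,v)=(1,0),\ Z_b=1,\qquad\qquad w_0:\ (u,v)=(0,-1),\ Z_b=\sqrt b.$$

For $1\le i\le m$, put
$$f_0=\frac{t-s^2}{t-1},\qquad f_i=\frac{t-c_i^2}{t+c_i^2},\qquad b_i=f_i(1).$$
The equations of $W$ show that the quaternion algebras $(a_0,f_0)$, $(a_i,f_i(t))$ and $(a_i,f_i(t/s^2))$ split over $k(W)$. Consider the Galois symbol
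$$\xi=2^{-m-1}\{a_1,b_1,\dots,a_m,b_m,a_0,f_0\}\in H^{2m+2}(k(W),\mathbb Q/\mathbb Z).$$

Let $\nu$ be a discrete valuation of $k(W)$, trivial on $k$, with residue field $\kappa$. The residue of $\xi$ is
$$\pm2^{-m-1}\{a_1,b_1\}\cdots\{a_m,b_m\}\cdot\nu(f_0)\{a_0\}.$$
Suppose $\nu(f_0)\ne0$. Then $t$ reduces to $1$ or to $s^2$. In either case, specialisation shows that each $(a_i,b_i)$ splits over $\kappa$, so $\{a_i,b_i\}\in2K_2\kappa$. Moreover $\nu(f_0)\{a_0\}\in2K_1\kappa$, because $(a_0,f_0)$ is split. These $m+1$ factors of 2 make the residue vanish. Hence $\xi$ is unramified.

Finally $f_0(\infty)=1$ and $f_0(0)=s^2$, so
$$\xi(w_0)-\xi(w_\infty)=2^{-m}\{a_1,b_1,\dots,a_m,b_m,a_0,s\}.$$
Its iterated residue along $s=0$, the $a_i=0$ and the $c_i=1$ is $\pm2^{-m}\in\mathbb Q/\mathbb Z$. So the order of $\xi$ modulo constants is divisible by $2^m$. ∎

## 7. A del Pezzo surface of degree 1

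It remains to show that the factor 3 cannot be removed.

**Proposition 7.1.** *There are a field $k$, a del Pezzo $k$-surface of degree 1, and a universal torsor $\mathcal T$ on it with a $k$-point, such that $\bar H^{3,2}(\mathcal T^c)$ has an element of order 3.*

We keep the notation of §5.1, and write $G$ for the image of $\Gamma_k$ in ${\rm Aut}(M)$. The following lemma uses equivariant $K$-theory as in [MP].

**Lemma 7.2.** *Every element of $\ker\Phi$ is represented by a sum of forms $\sum_{g\in G/H}g\,q_H$. Here $H$ is a subgroup of $G$, and the quadratic form $q_H:M\to\mathbb Q/\mathbb Z$ factors through the coinvariants $M_H$.*

*Proof.* Let $R$ be the torus with character lattice $P$. Let $T'$ be the kernel of $R\to T$; its character lattice is $P/M$. By Cox's construction, $T^c=U/T'$, where $U$ is open in a representation of $R$. Thus $Y=(\mathcal T\times U)/R$. By localisation and homotopy invariance, $K_0^R(\mathcal T)\to K_0(Y)$ is surjective.

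The torus $T'$ acts trivially on $\mathcal T$. So over $\bar k$ an equivariant bundle splits into weight spaces, indexed by $P/M$ and permuted by $\Gamma_k$. Hence the image of any element of $K_0(Y)$ in $K_0(\bar Y)$ is a sum of Galois orbits of classes $\pi^*V\otimes L$. Each such class is invariant under the stabiliser $H$ of $L$ modulo $M$.

A cycle $z$ of codimension 2 equals $-c_2(\mathcal O_z)$. In the Whitney formula the cross terms add up to an element of $P_2^{\Gamma_k}$. It therefore suffices to examine the form given by Lemma 5.2 for the group $H$.

If $r=0$, this form is $-Dm$, where $D$ is $H$-invariant and $m$ is $H$-invariant modulo $M$. If $r\ne0$, take $m=D/r$. The value $\frac{r-1}{2r}(D\cdot x)^2\in\mathbb Q/\mathbb Z$ depends only on $D\cdot x$ modulo $r$, and $D$ is $H$-invariant modulo $r$. In both cases the form factors through $M_H$. ∎

*Proof of Proposition 7.1.* Let $\omega$ be a primitive cube root of unity, $\mathcal O=\mathbb Z[\omega]$ and $\vartheta=\omega-\omega^2$. We use the tetracode model of $E_8$, with norm $\frac23\sum|z_i|^2$:
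$$\Lambda=\{z\in\mathcal O^4:\ z_3\equiv z_1+z_2,\ \ z_4\equiv z_1-z_2\pmod\vartheta\}.$$
Let $G\cong(\mathbb Z/3)^2$ be generated by the scalar $\omega$ and by $g={\rm diag}(1,1,\omega,\omega^2)$.

There are del Pezzo surfaces of degree 1 over $\mathbb Q$ with Galois image $W(E_8)$ [VZ]. Pass to the fixed field of $G$. Then pass to a regular extension $k$ of cohomological dimension $\le1$, obtained by repeatedly adjoining function fields of Weil restrictions of Severi–Brauer varieties. The Galois image is still $G$. Let $\mathcal T$ be trivial at the base point of $|-K|$. By (5.1), $\bar H^{3,2}(\mathcal T^c)$ is the finite group $\mathcal C$.

Let $v=(0,1,1,-1)$. For $i=2,3,4$, let $v_i$ be obtained from $v$ by multiplying its $i$-th coordinate by $\omega$. The three $v_i$ lie in one $G$-orbit. For an invariant form $q:M\to\mathbb Q/\mathbb Z$, put
$$\psi(q)=q(v_i)-q(v).$$
We claim that $\psi$ kills each form $\sum_{G/H}g\,q_H$ of Lemma 7.2.

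- *$H=1$.* These forms are exactly the reductions of invariant rational forms. The coordinates $z_2,z_3,z_4$ give pairwise non-isomorphic rational representations of $G$. So on $z_1=0$ such a form is a combination of the $|z_i|^2$, and $\psi$ kills it.
- *$H=G$.* We have $v_2-v=(\omega-1)(0,1,1,1+\omega)-(g-1)(1,0,1,1)$, which is zero in $M_G$.
- *$|H|=3$.* Choose $i\in\{2,3,4\}$ such that $H$ acts nontrivially on $z_i$. The subgroup fixing $z_i$ is a complement to $H$. It fixes $d=v_i-v$, and the translates of $v$ under it add up to $\pm3e_i$, where $e_i$ is the basis vector. The value of $\psi$ is therefore $3q_H(d)\pm b_{q_H}(3e_i,d)$. Now $3\mathcal Oe_i=(\omega-1)\vartheta\mathcal Oe_i$ is zero in $M_H$. This kills the second term. It also gives $q_H(2d)=q_H(-d)$, which kills the first.

So $\psi$ induces a homomorphism $\mathcal C\to\mathbb Q/\mathbb Z$. Consider the form on $\Lambda$
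$$q(z)={\rm Tr}_{\mathbb Q(\omega)/\mathbb Q}\Big(\vartheta^{-3}\big(z_3\overline{(z_1-z_2)}+z_4\overline{(z_1+z_2)}\big)\Big),$$
extended to $M$ by the projection $M\to\Lambda$. It is invariant under $\omega$. The difference $q(gz)-q(z)$ is the trace of
$$\vartheta^{-3}(\omega-1)\big(z_3\overline{(z_1-z_2)}+(1+\omega)z_4\overline{(z_1+z_2)}\big).$$
The last factor is congruent to $3z_3z_4\equiv0$ modulo $\vartheta$. So this element lies in $\vartheta^{-1}\mathcal O$ and has integral trace. Thus $q$ is $G$-invariant modulo $\mathbb Z$.

Since $q(v)=0$ and $q(v_2)=-2/3$, we have $\psi(q)=1/3$. Hence $\mathcal C$ has an element of order 3. ∎

**Remark 7.3.** We have not determined the power of 2 in ${\rm Tor}(\mathcal T^c)$ for a given surface, nor the best exponent in a fixed degree $i\geq4$. By Theorem 6.1, the exponent 6 already fails in degree 6.
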